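\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mbR}{\mathbf{R}}
\newcommand{\mbbN}{\mathbb{N}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\nmid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
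\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}
\newcommand{\nind}{\mathop{\mathpalette\Nind{}}}

\title[Binary simple homogeneous structures: a short proof]
{A short proof of Koponen's theorem on binary simple homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Koponen proved that the $\es$-definable equivalence relations on a binary simple homogeneous structure
provide coordinates for its elements, determine dividing, and govern the amalgamation of types.
We give a short proof which assumes only the general theory of simplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
This article gives a short proof of the main results of Koponen's paper \cite{Kop18}, together with
the properties of rank and dividing on which they rest. We first recall the setting and the earlier work.

A countable structure $\mcM$ in a finite relational vocabulary is {\em homogeneous} if each isomorphism between two of
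its finite substructures is the restriction of an automorphism. It is {\em binary} if no symbol has arity above two,
and {\em simple} if it is infinite and its theory is simple. The Rado graph has all three properties.
Homogeneous structures in general are surveyed in \cite{Mac11}, and the stable ones in \cite{Lach97}.

Aranda L\'{o}pez \cite{AL}, and Ahlman and Koponen \cite{AK}, studied binary simple homogeneous structures and their sets of
SU-rank~1. Koponen showed that such a structure is supersimple of finite SU-rank \cite{Kop16},
and that the rank is~1 if the structure is primitive \cite{Kop17b}.
It is also 1-based and has {\em trivial dependence}: $A \ind_C B$ holds whenever $A \ind_C b$ for all $b \in B$
(see \cite{Kop17b, Pal}). Baldwin, Freitag and Mutchnik \cite{BFM} have since obtained finite rank and 1-basedness
for vocabularies of any arity.
The results below are Theorems~5.1 and~6.2 of \cite{Kop18},\footnote{Numbers in references to \cite{Kop18}
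are those of the preprint of September 2016.} with slightly sharper forms of~(b) and~(c).
Algebraic closure is always taken among imaginaries.

\medskip

\noindent
{\bf Main results} (Theorems~\ref{thm:coord} and~\ref{thm:ext}).
{\em
Let $\mcM$ be binary, simple and homogeneous. Then $\mcM$ is supersimple of finite SU-rank and has trivial dependence.
Write $\mbR$ for the finite set of $\es$-definable equivalence relations on $M$, and $a_R \in M\meq$ for the class of $a$
modulo $R \in \mbR$.
\begin{itemize}
\item[(a)] {\rm Coordinates:}
If $a \in M$ and $\su(a) = k$, then $\mbR$ contains a chain $M^2 = R_0 \supset R_1 \supset \ldots \supset R_k$,
depending only on $\tp(a)$, such that $\su(a / a_{R_i}) = k - i$ for $i \leq k$ and
$\su(a_{R_{i+1}} / a_{R_i}) = 1$ for $i < k$. In particular $a \in \acl(a_{R_k})$, and $\su(a_{R_1}) = 1$ if $k > 0$.

\item[(b)] {\rm Dividing:}
For all $a, b \in M$ there is $R \in \mbR$ with $a_R \in \acl(b)$ such that, for every $C \subseteq M\meq$,
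\[
a \nind_C b \ \Longleftrightarrow \ a_R \notin \acl(C) \ \Longleftrightarrow \ a \nind_C a_R.
\]

\item[(c)] {\rm Dividing in the symmetric case:}
If $\tp(a, b) = \tp(b, a)$, as happens when every $\es$-definable binary relation on $M$ is symmetric,
then the relation in~(b) can be chosen so that $R(a, b)$. Also, $a \nind_C b$ implies $\neg R(a, c)$ for all $c \in C \cap M$.

\item[(d)] {\rm Extension properties:} Let $a, b, c \in M$ and let $\bar{d}$ be a finite tuple from $M$.\\
(i) Some $R \in \mbR$ satisfies $c \ind_{c_R} \bar{d}$.\\
(ii) If such an $R$ also satisfies
\[
a \ind_{c_R} c, \qquad b \ind_{c_R} \bar{d}, \qquad \tp(a / \acl(c_R)) = \tp(b / \acl(c_R)),
\]
then $\tp(a / c) \cup \tp(b / \bar{d})$ is realized in $\mcM$.
If any one of these three conditions is dropped, the union can be inconsistent, even for $\bar{d}$ of length one.
\end{itemize}
}

\medskip

\noindent
The proof in \cite{Kop18} takes finite rank, 1-basedness and trivial dependence from earlier papers.
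It then imports from \cite{Djo06} a system of imaginary coordinates arranged in levels, and analyses the conjugate
coordinates on each level by two long arguments.
Here the three properties are proved directly, in a paragraph or two each, and no system of coordinates is needed.
Its place is taken by one statement:
\begin{itemize}
\item[($*$)] {\em An automorphism that fixes $a \in M$ maps every algebraically closed subset of $\acl(a)$ onto itself.}
\end{itemize}
By~($*$), an algebraically closed $E \subseteq \acl(a)$ is the value at $a$ of an invariant function.
Having the same value is then a relation $R \in \mbR$ with $\acl(a_R) = E$, and (a)--(d) follow by choosing $E$ suitably.

The proof of~($*$) ends by comparing a triangle with a star. That idea is Koponen's
(\cite[Lemma~3.9]{Kop17a} and \cite[Lemma~4.2]{Kop18}), and our definition of $R$ is modelled on
\cite[Definition~5.6]{Kop18}. The comparison needs two conjugate sets to have the same strong type over their common part.
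In \cite{Kop18} the case of different strong types is treated afterwards, in Lemmas~4.4 and~4.6, and it is the longer one.
Our main shortcut is Lemma~\ref{lem:fix}, which removes that case at the outset by naming the common part with real parameters.
Since this applies binarity to long tuples, we do not obtain the by-products about 4-types in nonbinary structures
found in \cite[Corollaries~5.3 and~5.4]{Kop18}.

The article is organized as follows. Section~\ref{sec:prelim} lists the general facts that we assume.
Section~\ref{sec:div} proves finiteness of rank and expresses dividing through algebraic closure.
Section~\ref{sec:tech} proves~($*$). Parts (a)--(c) are derived in Section~\ref{sec:coord} and part~(d) in
Section~\ref{sec:ext}, apart from the counterexamples, which are in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Until the end of Section~\ref{sec:ext}, $\mcM$ is binary, simple and homogeneous, and $T$ is its theory.
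We work in $\mfM\meq$, where $\mfM \succcurlyeq \mcM$ is a monster model, and automorphisms are those of $\mfM\meq$.
Sets and tuples of parameters are small and may contain imaginaries. They are {\em real} if they lie in $\mfM$.
A set $E$ is {\em closed} if $\acl(E) = E$.
We write $AB$ for a union or a concatenation, and $X \equiv_A Y$ for $\tp(X / A) = \tp(Y / A)$.
Here $X$ and $Y$ may be infinite, and sets in these positions carry fixed enumerations.
Barred letters denote finite tuples.

\subsection{Binary homogeneous structures}

The theory $T$ eliminates quantifiers and is $\omega$-categorical \cite[Sections~7.3 and~7.4]{Hod}.
As the vocabulary is binary, the type of a real tuple of any length is determined by the types of its pairs.
We call this property {\em binarity}. In particular, for real $X, Y, A, B$,
\begin{equation}\label{eq:bin}
X \equiv_A Y \ \text{ and } \ X \equiv_B Y \quad \Longrightarrow \quad X \equiv_{AB} Y.
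\end{equation}
We also need the following standard consequences of $\omega$-categoricity.

\begin{fact}\label{fact:cat}
For each $n < \omega$ there are finitely many real $n$-types over $\es$, and every automorphism-invariant subset of $\mfM^n$
is $\es$-definable. For every $\bar{a}$, the set $\acl(\bar{a})$ has finitely many elements of each sort.
Every model of $T$ is $\omega$-saturated.
\end{fact}

\subsection{Simple theories}

The material in this subsection can be found in \cite{Wag}.
We use without comment that independence is invariant and symmetric, is unaffected by taking algebraic closures,
and satisfies finite character, extension and transitivity. By transitivity we mean that
$A \ind_D BC$ if and only if $A \ind_D B$ and $A \ind_{DB} C$.
Moreover,
\begin{equation}\label{eq:meet}
A \ind_C B \quad \Longrightarrow \quad \acl(A) \cap \acl(B) \subseteq \acl(C).
\end{equation}
A {\em cover} of $A$ is a real set $N$ with $A \subseteq \dcl(N)$.
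Given $A$ and $B$, extension provides a cover $N$ of $A$ with $N \ind_A B$.

\begin{fact}\label{fact:simple}
In a simple theory the following hold.
\begin{itemize}
\item[(i)] Let $C \subseteq B$. Then $\bar{a} \ind_C B$ if and only if for every $C$-indiscernible sequence $I$ which
begins with $\bar{a}$ there is a $B$-indiscernible sequence $J \equiv_{C\bar{a}} I$.
\item[(ii)] Every type has a Morley sequence. If $D \subseteq E$ and $(\bar{a}_i : i < \omega)$ is $E$-indiscernible
and independent over $D$, then $\bar{a}_0 \ind_D E$ {\rm (Kim's lemma \cite{Kim})}.
\item[(iii)] For tuples of finite rank, $\bar{a} \ind_C B$ if and only if $\su(\bar{a} / BC) = \su(\bar{a} / C)$, and
the Lascar equation $\su(\bar{a}\bar{b} / C) = \su(\bar{a} / C\bar{b}) + \su(\bar{b} / C)$ holds.
\item[(iv)] The SU-rank of a real tuple can be computed using real parameter sets only.
\end{itemize}
\end{fact}

\noindent
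Supersimple theories eliminate hyperimaginaries \cite{BPW}. Hence the independence theorem \cite{KP} and the existence of
canonical bases \cite{HKP} give the next fact, which will be used only after $T$ is shown to be supersimple.

\begin{fact}\label{fact:super}
In a supersimple theory the following hold.
\begin{itemize}
\item[(i)] {\rm (Independence theorem)} Let $D$ be closed, $A \ind_D B$, $X \ind_D A$, $Y \ind_D B$ and $X \equiv_D Y$.
Then there is $Z$ with $Z \equiv_{DA} X$, $Z \equiv_{DB} Y$ and $Z \ind_D AB$.
\item[(ii)] If $E$ and $E'$ are closed, $\bar{a} \ind_E E'$ and $\bar{a} \ind_{E'} E$, then $\bar{a} \ind_{E \cap E'} EE'$.
\end{itemize}
\end{fact}

\noindent
Part~(ii) holds because the canonical base of $\tp(\bar{a} / \acl(EE'))$ lies in both $E$ and $E'$.

\section{Dividing and algebraic closure}\label{sec:div}

\noindent
The results of this section are known, and we prove them to keep the argument self-contained.
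Lemma~\ref{lem:rank} is from \cite{Kop16}. We prove it by counting types of indiscernible sequences,
whose finite number is also what drives \cite{BFM}.
Lemma~\ref{lem:pair} goes back to \cite{AL} and \cite[Corollary~6]{Kop16}, and its proof follows \cite[Section~3]{Pal}.
That finite rank and Lemma~\ref{lem:pair} imply 1-basedness and trivial dependence is due to Goode \cite{Goode}
in the stable case; see \cite{Pal} for simple theories.

\begin{lem}\label{lem:rank}
Every finite tuple has finite SU-rank. In particular, $T$ is supersimple.
\end{lem}

\noindent
{\bf Proof.}
Each imaginary is definable over a finite real tuple, so it is enough to consider a real $\bar{a}$. For real $B$, let
\[
\Delta(B) = \{\tp(\bar{a}_0, \bar{a}_1) : (\bar{a}_i : i < \omega) \text{ is $B$-indiscernible and } \bar{a}_0 = \bar{a}\}.
\]
This is a finite set of types over $\es$, and $C \subseteq B$ implies $\Delta(B) \subseteq \Delta(C)$.
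Suppose that $C \subseteq B$ and $\Delta(B) = \Delta(C)$.
Given a $C$-indiscernible sequence $I$ beginning with $\bar{a}$, there is then a $B$-indiscernible sequence $J$ beginning with
$\bar{a}$ whose first two terms have the same type as those of $I$.
All terms of $I$ and $J$ realize $\tp(\bar{a} / C)$, and all increasing pairs of terms from either sequence have the same type.
So $J \equiv_{C\bar{a}} I$ by binarity, and Fact~\ref{fact:simple}~(i) gives $\bar{a} \ind_C B$.
Thus every forking extension makes $\Delta$ strictly smaller, and $\su(\bar{a}) \leq |\Delta(\es)|$.
\hfill $\square$

\begin{lem}\label{lem:pair}
A family of sets which is pairwise independent over $D$ is independent over~$D$.
\end{lem}

\noindent
{\bf Proof.}
It suffices to show $A \ind_D BC$ for pairwise independent $A, B, C$, since we can then merge two members
of a finite family and use induction.
Replacing $A$ by a cover $A^*$ with $A^* \ind_A BCD$ preserves pairwise independence.
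Doing the same for $B$ and then for $C$, we may assume that all three are real.
Take a cover $N$ of $D$ with $N \ind_D ABC$. Then $A, B, C$ are pairwise independent over $N$.
The independence theorem over $\acl(N)$ gives $A'$ with $A' \equiv_{NB} A$, $A' \equiv_{NC} A$ and $A' \ind_N BC$.
By~(\ref{eq:bin}), $A' \equiv_{NBC} A$, so $A \ind_N BC$. Since $A \ind_D N$, we get $A \ind_D BC$.
\hfill $\square$

\begin{lem}\label{lem:based}
$T$ is 1-based, that is, any two sets $A$ and $B$ are independent over $\acl(A) \cap \acl(B)$.
\end{lem}

\noindent
{\bf Proof.}
By finite character we may assume that $A$ is a finite tuple $\bar{a}$.
Call a closed set $E$ {\em bad} if $\bar{a}$ and $E$ are dependent over $\acl(\bar{a}) \cap E$.
Suppose that bad sets exist. By Lemma~\ref{lem:rank} we can choose a bad $E$ with $\su(\bar{a} / E)$ maximal.
Let $(\bar{a}_i : i < \omega)$ be a Morley sequence over $E$ with $\bar{a}_0 = \bar{a}$, and put
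$D = \acl(\bar{a}) \cap E$ and $E' = \acl(\bar{a}_1)$.
From $\bar{a}_1 \equiv_E \bar{a}$ we get $E \cap E' = D$.
From $\bar{a} \ind_E E'$ and~(\ref{eq:meet}) we then get $\acl(\bar{a}) \cap E' = D$.

As $\bar{a} \nind_D E$, the sequence is not independent over $D$, by Kim's lemma.
Lemma~\ref{lem:pair} and indiscernibility give $\bar{a} \nind_D \bar{a}_1$, so $E'$ is bad too. By maximality,
\[
\su(\bar{a} / E') \ \leq \ \su(\bar{a} / E) \ = \ \su(\bar{a} / EE'),
\]
whence $\bar{a} \ind_{E'} E$. Now Fact~\ref{fact:super}~(ii) gives $\bar{a} \ind_D E$, a contradiction.
\hfill $\square$

\begin{lem}\label{lem:crit}
$A \ind_C B$ if and only if $\acl(A) \cap \acl(B) \subseteq \acl(C)$. Consequently $T$ has trivial dependence.
\end{lem}

\noindent
{\bf Proof.}
One direction is~(\ref{eq:meet}). For the other, assume that $A, B, C$ are closed and $A \cap B \subseteq C$.
Put $D = (A \cup B) \cap C$.
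If $X, Y$ are any two of $A, B, C$, then $X \cap Y \subseteq D \subseteq X \cup Y$, so
$X \ind_D Y$ by Lemma~\ref{lem:based}. Lemma~\ref{lem:pair} gives $A \ind_D BC$, and hence $A \ind_C B$.

It follows that independence persists when the base is enlarged.
So if $A \ind_C b_i$ for all $i \leq n$, then $A \ind_{Cb_1 \ldots b_{i-1}} b_i$ for all $i \leq n$,
and therefore $A \ind_C b_1 \ldots b_n$. By finite character, dependence is trivial.
\hfill $\square$

\section{The main technical lemmas}\label{sec:tech}

\noindent
{\bf \em In this section we fix a real element $a$, a closed set $E \subseteq \acl(a)$ and an automorphism $\sigma$ with
$\sigma(a) = a$.} Put
\[
E' = \sigma(E) \quad \text{ and } \quad D = E \cap E'.
\]
Both are closed subsets of $\acl(a)$, and $E \ind_D E'$ by Lemma~\ref{lem:based}.
Our aim is to prove that $E' = E$, which is~($*$).

\begin{rem}\label{rem:idea}
(The idea of the two lemmas.)
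Two stable graphs from \cite[Remarks~4.1 and~4.5]{Kop18} show how~($*$) can fail without binarity.
In the first, the vertices are the cells of an infinite grid, adjacent when they share a row or a column.
A reflection fixes a cell and exchanges its row with its column, but it also exchanges the two directions, which are elements
of $\acl(\es)$. Lemma~\ref{lem:fix} excludes this behaviour.
In the second, the vertices are the edges of an infinite complete graph, adjacent when they meet.
Now the two ends of an edge can be exchanged over $\acl(\es)$. However, a triangle and a three-edged star agree on pairs
and have different types. Lemma~\ref{lem:inv} builds these two configurations in general.
\end{rem}

\begin{lem}\label{lem:fix}
Some automorphism $\tau$ fixes $Da$ pointwise and maps $E$ onto $E'$.
\end{lem}

\noindent
{\bf Proof.}
Choose $b \equiv_E a$ with $b \ind_E a$. Then $\sigma(b) \equiv_{E'} a$ and $\sigma(b) \ind_{E'} a$, so by extension there is
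$b' \equiv_{E'a} \sigma(b)$ with $b' \ind_{E'} ab$. These choices and~(\ref{eq:meet}) give
\begin{equation}\label{eq:bb}
b \equiv_a b', \qquad \acl(a) \cap \acl(b) = E, \qquad \acl(a) \cap \acl(b') = E'.
\end{equation}
They also give $b \equiv_D a \equiv_D b'$.
From $E' \ind_D E$ and $E' \ind_E b$ we get $b \ind_D E'$, and together with $b \ind_{E'} b'$ this yields $b \ind_D b'$.

Take a cover $N_0$ of $D$ with $N_0 \ind_D b$, and take $N_1$ with $N_1 b' \equiv_D N_0 b$.
By the independence theorem there is $N$ with $N \equiv_{Db} N_0$ and $N \equiv_{Db'} N_1$.
Then $N$ is a cover of $D$ and $b \equiv_N b'$.
Since also $b \equiv_a b'$, we have $b \equiv_{Na} b'$ by~(\ref{eq:bin}).
Let $\tau$ fix $Na$ pointwise and send $b$ to $b'$. It fixes $D$ pointwise, and it maps $E$ onto $E'$ by~(\ref{eq:bb}).
\hfill $\square$

\begin{lem}\label{lem:inv}
$E' = E$.
\end{lem}

\noindent
{\bf Proof.}
Enumerate $E$, and enumerate $E'$ by applying $\tau$ from Lemma~\ref{lem:fix}. Then $E \equiv_{Da} E'$.
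We think of $a$ as an edge with ends $E$ and $E'$.

{\em The triangle.}
Since $E \ind_D E'$ and $E \equiv_D E'$, the independence theorem gives $F$ with
$F \equiv_E E'$, $F \equiv_{E'} E$ and $F \ind_D EE'$. It is a closed set containing $D$, and by extension we may assume that
$F \ind_D a$. Again by extension, choose $b$ and then $c$ so that
\[
bEF \equiv aEE', \quad b \ind_{EF} a, \qquad \quad cE'F \equiv aE'E, \quad c \ind_{E'F} ab.
\]
Because $aE \equiv aE'$, we have
\begin{equation}\label{eq:six}
aE \ \equiv \ aE' \ \equiv \ bE \ \equiv \ bF \ \equiv \ cE' \ \equiv \ cF.
\end{equation}
In each of these six pairs, the set is therefore algebraic over the element. We claim that
\begin{equation}\label{eq:three}
a \ind_E b, \qquad a \ind_{E'} c, \qquad b \ind_F c.
\end{equation}
From $a \ind_D F$ and $E \subseteq \acl(a)$ we get $a \ind_E F$, and then $a \ind_E b$ by the choice of $b$.
The same reasoning gives $a \ind_{E'} c$.
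Next, $E' \ind_D E$ and $E' \ind_E b$ give $b \ind_D E'$.
As $F \subseteq \acl(b)$ we get $b \ind_F E'$, and then $b \ind_F c$ by the choice of $c$. This proves~(\ref{eq:three}).

{\em The star.}
By~(\ref{eq:six}) there are $c_1$ and $c_2$ with
\[
aEc_1 \equiv aE'c \quad \text{ and } \quad bEc_2 \equiv bFc,
\]
and they satisfy $c_1E \equiv cE' \equiv cF \equiv c_2E$.
By~(\ref{eq:three}) we have $c_1 \ind_E a$, $c_2 \ind_E b$ and $a \ind_E b$.
So the independence theorem over $E$ gives $c^*$ with $c^* \equiv_{Ea} c_1$ and $c^* \equiv_{Eb} c_2$.
In particular $E \subseteq \acl(c^*)$, $c^* \equiv_a c$ and $c^* \equiv_b c$.

{\em The comparison.}
By~(\ref{eq:bin}), some automorphism fixes $a$ and $b$ and sends $c^*$ to $c$.
It preserves the set $\acl(a) \cap \acl(b)$, which equals $E$ by~(\ref{eq:three}) and~(\ref{eq:meet}).
Hence $E \subseteq \acl(c)$, and so $E \subseteq \acl(a) \cap \acl(c) = E'$.
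Thus $E = D$, and $E' = \tau(D) = E$.
\hfill $\square$

\section{Coordinatization by equivalence relations}\label{sec:coord}

\noindent
We identify each $R \in \mbR$ with the relation that its defining formula gives on $\mfM$.
The following theorem contains (a)--(c) of the main results, for every model of $T$.

\begin{theor}\label{thm:coord}
Let $a$ and $b$ be real elements.
\begin{itemize}
\item[(i)] If $\su(a) = k$, then there is a chain $\mfM^2 = R_0 \supset \ldots \supset R_k$ in $\mbR$, depending only on $\tp(a)$,
with $\su(a / a_{R_i}) = k - i$ for $i \leq k$ and $\su(a_{R_{i+1}} / a_{R_i}) = 1$ for $i < k$.
\item[(ii)] There is $R \in \mbR$ with $a_R \in \acl(b)$ such that, for every set $C$, the conditions
$a \nind_C b$, \ $a_R \notin \acl(C)$ and $a \nind_C a_R$ are equivalent.
They imply $\neg R(a, c)$ for all real $c \in C$.
\item[(iii)] If $ab \equiv ba$, then the relation in~(ii) can be chosen so that $R(a, b)$.
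\end{itemize}
\end{theor}

\noindent
All three parts come from the next lemma.

\begin{lem}\label{lem:code}
Let $a$ be a real element and let $E \subseteq \acl(a)$ be closed. There is $R \in \mbR$ such that $\acl(a_R) = E$ and,
for every automorphism $\sigma$,
\begin{equation}\label{eq:code}
R(a, \sigma(a)) \ \Longleftrightarrow \ \sigma(E) = E.
\end{equation}
\end{lem}

\noindent
{\bf Proof.}
For $x \equiv a$, let $E_x$ be the set $\sigma(E)$, where $\sigma$ is any automorphism with $\sigma(a) = x$.
By Lemma~\ref{lem:inv} the choice of $\sigma$ does not matter.
Let $R(x, y)$ hold if $x \equiv y \equiv a$ and $E_x = E_y$, or if neither $x$ nor $y$ realizes $\tp(a)$.
This equivalence relation satisfies~(\ref{eq:code}). It is invariant, so it belongs to $\mbR$ by Fact~\ref{fact:cat}.

By~(\ref{eq:code}), an automorphism which fixes $E$ pointwise fixes $a_R$. So $a_R \in \dcl(E) = E$.
Again by~(\ref{eq:code}), the conjugates over $a_R$ of any $e \in E$ lie in $E \subseteq \acl(a)$.
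They are all of one sort, so there are finitely many. Hence $E \subseteq \acl(a_R)$.
\hfill $\square$

\subsection{Proof of part~(i) of Theorem~\ref{thm:coord}}

By the definition of SU-rank there are sets $\es = B_0 \subseteq \ldots \subseteq B_k$ with $\su(a / B_i) = k - i$.
The closed sets $E_i = \acl(a) \cap \acl(B_i)$ increase with $i$, and $\su(a / E_i) = k - i$ by Lemma~\ref{lem:based}.
For $1 \leq i \leq k$, Lemma~\ref{lem:code} gives $Q_i \in \mbR$ with $\acl(a_{Q_i}) = E_i$.
Put $R_0 = \mfM^2$ and $R_i = Q_1 \cap \ldots \cap Q_i$.
As $a_{R_i}$ is interdefinable with $(a_{Q_1}, \ldots, a_{Q_i})$, we have $\acl(a_{R_i}) = E_i$, and so $\su(a / a_{R_i}) = k - i$.
The Lascar equation now gives
\[
\su(a_{R_{i+1}} / a_{R_i}) \ = \ \su(a / a_{R_i}) - \su(a / a_{R_{i+1}}) \ = \ 1.
\]
In particular the inclusions are proper. By invariance, the same chain works for all realizations of $\tp(a)$.
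\hfill $\square$

\subsection{Proof of parts~(ii) and~(iii) of Theorem~\ref{thm:coord}}

Apply Lemma~\ref{lem:code} to $E = \acl(a) \cap \acl(b)$. Then $a_R \in \acl(b)$ and $\acl(a) \cap \acl(a_R) = E$.
By Lemma~\ref{lem:crit}, each of $a \nind_C b$ and $a \nind_C a_R$ is equivalent to $E \not\subseteq \acl(C)$,
that is, to $a_R \notin \acl(C)$. This excludes $R(a, c)$ for $c \in C$, which would give $a_R = c_R \in \dcl(C)$.
So~(ii) holds.

If $ab \equiv ba$, take an automorphism that exchanges $a$ and $b$. It maps $E$ onto itself, so $R(a, b)$ by~(\ref{eq:code}).
\hfill $\square$

\section{Extension properties}\label{sec:ext}

\noindent
We turn to the question of when two 1-types have a common realization.

\begin{theor}\label{thm:ext}
Let $a, b, c$ be elements of a model of $T$, and let $\bar{d}$ be a tuple from that model.
\begin{itemize}
\item[(i)] Some $R \in \mbR$ satisfies $c \ind_{c_R} \bar{d}$.
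\item[(ii)] If such an $R$ also satisfies
\begin{equation}\label{eq:prem}
a \ind_{c_R} c, \qquad b \ind_{c_R} \bar{d}, \qquad a \equiv_{\acl(c_R)} b,
\end{equation}
then the model has an element $e$ with $ec \equiv ac$ and $e\bar{d} \equiv b\bar{d}$.
\end{itemize}
In general no condition in~(\ref{eq:prem}) can be omitted, even if $\bar{d}$ has length one and $e$ may be taken from an
elementary extension.
\end{theor}

\noindent
{\bf Proof.}
Lemma~\ref{lem:code} gives $R \in \mbR$ with $\acl(c_R) = \acl(c) \cap \acl(\bar{d})$, and then~(i) holds by Lemma~\ref{lem:based}.
In~(ii), the independence theorem over $\acl(c_R)$ shows that $\tp(a / c) \cup \tp(b / \bar{d})$ is consistent.
The model realizes it by $\omega$-saturation. The last claim is proved in Sections~\ref{ex:rado} and~\ref{ex:two}.
\hfill $\square$

\section{Examples}\label{sec:ex}

\noindent
The first two examples complete the proof of Theorem~\ref{thm:ext}.
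Both are familiar binary homogeneous structures of SU-rank~1 in which distinct elements are independent over $\es$.
In both we take $R = M^2$ and $c \neq d$, so that $c_R \in \dcl(\es)$ and $c \ind_{c_R} d$.
Each time $\tp(a / c) \cup \tp(b / d)$ will be inconsistent. It then follows from Theorem~\ref{thm:ext}~(ii)
that~(\ref{eq:prem}) also fails for every other $R$ as in part~(i).

\subsection{The Rado graph}\label{ex:rado}

Here $\mbR$ consists of equality and $M^2$, so all vertices have the same type over $\acl(\es)$.
Let $c$ and $d$ be distinct and nonadjacent, let $a = c$, and let $b$ be a neighbour of $d$.
The second and third conditions of~(\ref{eq:prem}) hold.
But a realization of $\tp(a / c) \cup \tp(b / d)$ would be equal to $c$ and adjacent to $d$, which is impossible.
Taking instead $b = d$ and a neighbour $a$ of $c$ shows that the first and third conditions are not enough either.

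\subsection{An equivalence relation with two classes}\label{ex:two}

Let $\mcM$ consist of an equivalence relation with two classes, both infinite.
Take distinct $a, c, d$ in one class and $b$ in the other.
The first two conditions of~(\ref{eq:prem}) hold, and even $a \equiv_{c_R} b$.
But a realization of $\tp(a / c) \cup \tp(b / d)$ would be equivalent to $c$ and not to $d$, which is impossible.

\subsection{Ordered pairs}\label{ex:pairs}

Koponen showed that part~(c) fails without a symmetry assumption \cite[Section~7.2]{Kop18}.
The following stable variant of her example needs no random construction.
Let $M = \mbbN^2$, with the four binary relations $x_i = y_j$ for $i, j \in \{1, 2\}$.
An isomorphism between finite substructures is induced by a permutation of $\mbbN$, so $\mcM$ is homogeneous.
It is bi-interpretable with a pure set, so it is stable, and two pairs are independent exactly when they share no entry.
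Let $a = (0, 1)$, $b = (1, 2)$ and $b' = (2, 3)$. Then $a \nind b$, $a \ind b'$ and $ab \equiv bb'$.
If $R \in \mbR$ and $R(a, b)$, then $R(a, b')$, so $a_R \in \acl(a) \cap \acl(b') = \acl(\es)$.
Hence no $R \in \mbR$ satisfies both $R(a, b)$ and $a \nind a_R$.

\end{document}
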